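\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\loewy}{\ell\ell}
\newcommand{\eh}{\operatorname{e}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\stir}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Multiplicity and the number of generators: the optimal bound]
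{The largest multiplicity of an integrally closed ideal with a given number of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an integrally closed $\m$-primary ideal of a Noetherian local ring $(R,\m)$ of dimension $d$. Dao and Smirnov bounded the multiplicity of $I$ by its number of generators and its Loewy length $\loewy(I)$. We find the optimal form of their bound for ideals with many generators. If $t$ is large in terms of $d$ and $I$ has at most $\binom{t+d-1}{d-1}+\binom{t+d-2}{d-1}$ generators, then $\eh(I)\le 2t^{d-1}\eh(R)\loewy(I)$. Equality occurs for every integer $t$, and the extremal ideals we exhibit are not powers of the maximal ideal. With no restriction on size, we prove a bound whose first two terms are optimal. We also prove a sharp lower bound for the number of generators as a product over the ratios of consecutive mixed multiplicities.
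\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(R,\m)$ is a Noetherian local ring of dimension $d\ge2$ and embedding codimension $c=\mu(\m)-d$, and $I$ is an $\m$-primary ideal. We write $\mu(I)$ for its number of generators and $\loewy(I)$ for the least $L$ with $\m^L\subseteq I$. We write $\eh_j(I)$ for the mixed multiplicity of $j$ copies of $I$ and $d-j$ copies of $\m$. Thus $\eh_0(I)=\eh(R)$, $\eh_d(I)=\eh(I)$, and $\eh_{d-1}(I)=\eh(IR/(x))$ for a general $x\in\m$.

For $I$ integrally closed, or more generally $\m$-full, Dao and Smirnov \cite[Theorem~1.1 and Section~3]{DS} deduced from Lech's inequality \cite{Lech} that
\begin{equation}\label{DS}
\frac{\eh(I)}{\loewy(I)}\le \eh_{d-1}(I)\le (d-1)!\,\eh(R)\,(\mu(I)-d+1).
\end{equation}
The second inequality has the correct leading term, but it is strict as soon as $d\ge3$. The aim of this paper is to find the function of $\mu(I)$ that should stand on the right. Our first result gives the answer. Put $n=d-1$ and
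\[
Q(t)=\binom{t+n}{n}+\binom{t+n-1}{n}=\frac{(t+1)\cdots(t+n-1)(2t+n)}{n!},\qquad t\ge0.
\]

\begin{theorem}\label{optimal}
Let $I$ be an $\m$-full $\m$-primary ideal.
\begin{enumerate}
\item Define $\tau>0$ by $\eh_{d-1}(I)=2\tau^{n}\eh(R)$. Then
\[
n!\,(\mu(I)-c-d)\ \ge\ 2\tau^n+n^2\tau^{n-1}-1-\tbinom d2.
\]
\item There is a number $t_0$, depending only on $d$, such that if $t\ge t_0$ is real and $\mu(I)-c\le Q(t)$, then
\[
\eh_{d-1}(I)\le 2t^{n}\eh(R)\qquad\text{and}\qquad \eh(I)\le 2t^{n}\eh(R)\loewy(I).
\]
For $d\le3$ one can take $t_0=0$.
\end{enumerate}
\end{theorem}

Both bounds in (2) are attained for every integer $t\ge1$, every value of $\eh(R)$ and every Loewy length $L\ge 2t$. In a power series ring they are attained by
\[
\overline{(x_1^t,\dots,x_{d-2}^t,\;x_{d-1}^{2t},\;x_d^L)}.
\]
Since $n!\,Q(t)=2t^n+n^2t^{n-1}+O(t^{n-2})$, the first two terms in (1) are optimal too. When $d\ge3$, high powers of the maximal ideal of a regular ring are \emph{not} extremal (Remark~\ref{powers}). The threshold in (2) cannot be removed: it has to grow at least linearly with $d$ (Example~\ref{threshold}).

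Our second result uses all the mixed multiplicities and needs no threshold.

\begin{theorem}\label{product}
If $I$ is an $\m$-full $\m$-primary ideal, then
\[
\mu(I)-c\ \ge\ \prod_{j=1}^{d-1}\left(1+\frac{\eh_j(I)}{j\,\eh_{j-1}(I)}\right).
\]
\end{theorem}

Equality holds for $I=\m$ in every local ring, and for $\overline{(x_1^k,\dots,x_{d-2}^k,x_{d-1}^{rk},x_d^L)}$ whenever $L\ge rk$. We prove a slightly stronger statement in Theorem~\ref{general}.

The closest earlier work is that of Huneke, Smirnov and Validashti \cite{HSV}. Their Conjecture~7.1 is a linear lower bound for $\mu(I)$ in terms of the $\eh_j(I)$, for $R$ regular, modelled on the powers of $\m$. They proved it for $d\le4$ and obtained a weaker linear bound for $d\ge5$. Theorem~\ref{product} implies their conjecture in all dimensions (Corollary~\ref{linear}). Their linear bound is strict for the extremal ideals above when $d\geq 3$. Even the sharp form of Lech's inequality asked for in \cite[Question~1.1]{HSV}, inserted in the proof of \eqref{DS}, gives a smaller second term than Theorem~\ref{optimal}. In a different direction, \cite{HMQS,MSuniform,CL} lower the factor $\eh(R)$ in Lech's inequality for particular singular rings. The bounds here are uniform over all local rings.

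The proofs draw on several known ideas. The ratios $\eh_j/\eh_{j-1}$ are those in the bound of Demailly and Pham \cite{DP} for the log canonical threshold, and our use of supporting hyperplanes follows \cite{dFEM,DP}. Corrections to Lech's inequality coming from coordinate sections go back to Mumford \cite{Mumford}. They were developed by Ma and Smirnov \cite[Sections~6 and 7]{MS}, who prove a sharp inequality in dimension three and propose one in general. We attach convex regions to ideals in the manner of \cite{Mustata,KK}, but use several regions at once, as Trusiani \cite{Trusiani} does for line bundles.

We do not compute $t_0$, and we leave the following case open.

\begin{question}
Does Theorem~\ref{optimal}(2) hold for every \emph{integer} $t\ge1$ when $d\ge4$?
\end{question}

Section~\ref{prelim} reduces the number of generators to colengths on generic sections. Section~\ref{lattice} contains the convex geometry. We prove Theorem~\ref{product} in Section~\ref{sec:general} and Theorem~\ref{optimal} in Section~\ref{sec:optimal}. The examples are in Section~\ref{sec:examples}.

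\section{Preliminaries}\label{prelim}

An ideal $I$ is \emph{$\m$-full} if $\m I:x=I$ for some $x\in\m$, possibly after an extension of the residue field. Integrally closed $\m$-primary ideals are $\m$-full \cite[Theorem~2.4]{Goto}. An $\m$-full $\m$-primary ideal satisfies $\mu(I)\ge\mu(J)$ for all $J\supseteq I$ \cite[Theorem~3]{Watanabe}. In particular $\mu(I)\ge\mu(\overline I)$.

Put $a_j=\eh_j(I)/\eh_{j-1}(I)$. Then
\begin{equation}\label{ratios}
1\le a_1\le a_2\le\dots\le a_d\le\loewy(I).
\end{equation}
The inner inequalities are the Minkowski inequalities of Teissier and Rees--Sharp \cite[Theorem~17.7.2]{HS}. The outer ones follow from $\m^{\loewy(I)}\subseteq I\subseteq\m$.

None of our invariants changes under completion, and $\overline{I\widehat R}=\overline I\widehat R$. So \emph{we assume that $R$ is complete}. Choose generators $y_1,\dots,y_b$ of $\m$ and indeterminates $z=(z_{li})$, with $1\le l\le d$ and $1\le i\le b$. Set
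\[
R_d=R[z]_{\m R[z]},\qquad x_l=\sum_i z_{li}y_i,\qquad R_{j-1}=R_j/(x_j).
\]
We write $\m$ for the maximal ideal of each of these rings. The generic elements $x_d,x_{d-1},\dots$ form a superficial sequence. By the theorem of Risler and Teissier \cite[Section~17.4]{HS}, we have $\dim R_j=j$, and $\eh(IR_j)=\eh_j(I)$ and $\eh(R_j)=\eh(R)$ for $j\ge1$.

The next lemma iterates the formula of Watanabe used in \cite{DS}.

\begin{lemma}\label{generators}
If $I$ is $\m$-full, then $\mu(I)-c\ge\sum_{j=0}^{d-1}\ell(R_j/\overline{IR_j})$.
\end{lemma}

\begin{proof}
Put $K_j=\overline{IR_j}$ and let $j\ge1$. The ring $R_j$ is obtained from a $j$-dimensional local ring $B$ by adjoining the $z_{li}$ with $l\le j$ and localizing. Extend each Rees valuation $v$ of $IB$ to $R_j$ by taking the minimum over the coefficients of a polynomial. Then $K_j=\overline{IB}R_j$ is the set of $g$ with $v(g)\ge v(I)$ for all these $v$, and $v(x_j)=v(\m)<\infty$. Hence $\m K_j:x_j=K_j$.

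The kernel and the cokernel of $x_j$ on $R_j/\m K_j$ have equal length, and $K_jR_{j-1}\subseteq K_{j-1}$. Therefore
\[
\mu(K_j)=\ell(R_{j-1}/\m K_jR_{j-1})\ge\ell(R_{j-1}/\m K_{j-1})=\ell(R_{j-1}/K_{j-1})+\mu(K_{j-1}).
\]
Sum over $j$. We have $\mu(I)\ge\mu(\overline I)=\mu(K_d)$, and $K_0=\m R_0$ needs at least $c$ generators.
\end{proof}

\section{Lattice points outside a convex region}\label{lattice}

In Sections~\ref{lattice} and \ref{sec:general}, $n$ is an arbitrary positive integer. Write $[j]=\{1,\dots,j\}$, $|u|=\sum_i u_i$ and $p^A=\prod_{i\in A}p_i$. For $A\subseteq[n]$, let $\R_+^A$ be the face of the orthant $\R_+^n$ with coordinates in $A$. We identify $\R_+^j$ with $\R_+^{[j]}$.

\begin{definition}
A \emph{Newton region} is a closed convex set $\Gamma\subseteq\R_+^n$ with bounded complement in $\R^n_+$. We put
\[
V_A=V_A(\Gamma)=|A|!\,\vol(\R_+^A\setminus\Gamma),\qquad V_\emptyset=1,\qquad \nu_j(\Gamma)=\#(\N^j\setminus\Gamma).
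\]
\end{definition}

Such a region satisfies $\Gamma+\R_+^n=\Gamma$. If $0\notin\Gamma$, its \emph{gauge} is the function $\rho$ on $\R_+^n$ with $\{\rho\ge s\}=s\Gamma$ for $s>0$. It is concave, homogeneous of degree one, and lies between two positive multiples of $|u|$. We have
\begin{equation}\label{gauge}
V_A=\int_{\R_+^A}e^{-\rho},\qquad \rho(u)\le\nabla\rho(x)\cdot u,\qquad \rho(x)=\nabla\rho(x)\cdot x,
\end{equation}
for all $u$ and almost all $x$.

Let $\stir js$ be the number of permutations of $[j]$ with $s$ cycles. Put $\gamma_\emptyset=1$ and
\[
\gamma_A=\frac{1}{j!}\stir js\binom{j-1}{s-1}^{-1}\qquad\text{if }\max A=j,\ |A|=s.
\]
Define $T_0=1$ and $T_j(p)=\sum_{\max A=j}\gamma_Ap^A$. Since $\stir js$ is the elementary symmetric function of degree $j-s$ in $1,\dots,j-1$, we have
\begin{equation}\label{T}
T_j(p)=\frac{p_j}{j!\,(j-1)!}\sum_{\pi\in S_{j-1}}\ \prod_{i=1}^{j-1}\bigl(p_i+\pi(i)\bigr).
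\end{equation}

We begin with a trapezoid rule in several variables. The rounding in its proof is linear interpolation on Freudenthal's triangulation \cite{Freudenthal}.

\begin{lemma}\label{trapezoid}
Let $f\colon\R_+^{j-1}\to\R_+$ be convex with bounded support. Then
\[
\sum_{u\in\N^{j-1}}f(u)\ \ge\ \sum_{A\subseteq[j-1]}(|A|+1)!\,\gamma_{A\cup\{j\}}\int_{\R_+^A}f,
\]
where the integral for $A=\emptyset$ is $f(0)$.
\end{lemma}

\begin{proof}
For $y\in\R^j$, let $F(y)$ be the value of $f$ at the vector of consecutive gaps in the increasing rearrangement of $y$. Then $F$ is convex on each chamber $y_{\pi(1)}\le\dots\le y_{\pi(j)}$. For $\sigma\in S_j$, let $Y_\sigma$ be the space of vectors that have $y_1=0$ and are constant on the cycles of $\sigma$. Normalize its measure by the lattice $Y_\sigma\cap\Z^j$. The orbits of $S_j$ on $\Z^j/\Z(1,\dots,1)$ are classified by their gap vectors, and the fixed points of $\sigma$ are represented by $Y_\sigma\cap\Z^j$. Burnside's lemma gives
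\[
\sum_{u\in\N^{j-1}}f(u)=\frac1{j!}\sum_{\sigma\in S_j}\ \sum_{y\in Y_\sigma\cap\Z^j}F(y).
\]

For $y\in Y_\sigma$ and $\theta\in[0,1)$, put $y^\theta=(\lfloor y_i+\theta\rfloor)_i$. This point lies in $Y_\sigma\cap\Z^j$ and in every chamber containing $y$, and $\int_0^1y^\theta\,d\theta=y$. Thus $F(y)\le\int_0^1F(y^\theta)\,d\theta$ by Jensen's inequality. For fixed $\theta$ the fibers of $y\mapsto y^\theta$ have measure one, so
\[
\sum_{y\in Y_\sigma\cap\Z^j}F(y)\ge\int_{Y_\sigma}F.
\]

If $\sigma$ has $s$ cycles, then $Y_\sigma$ splits into $s!$ cones according to the order of the values on the cycles. On each cone the gap map is a unimodular isomorphism onto a face $\R_+^A$ with $|A|=s-1$. So $\sum f(u)$ is at least $1/j!$ times a sum of face integrals, of which exactly $s!\stir js$ have dimension $s-1$. Apply this to $f$ composed with each permutation of the coordinates, and average. The left side does not change, and the integrals of dimension $s-1$ are shared equally among the $\binom{j-1}{s-1}$ faces.
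\end{proof}

\begin{corollary}\label{faces}
Let $\Gamma$ be a Newton region and $1\le j\le n$. For $u\in\R_+^{j-1}$ let $f(u)=\min\{s\ge0\mid(u,s)\in\Gamma\cap\R_+^j\}$. Then
\[
\nu_j(\Gamma)\ \ge\ \sum_{\max A=j}\gamma_AV_A+\sum_{u\in\N^{j-1}}\bigl(\lceil f(u)\rceil-f(u)\bigr).
\]
\end{corollary}

\begin{proof}
We have $\nu_j(\Gamma)=\sum_u\lceil f(u)\rceil$ and $V_{A\cup\{j\}}=(|A|+1)!\int_{\R_+^A}f$.
\end{proof}

The next lemma is a version of the box theorem of Bollob\'as and Thomason \cite{BT} for complements of Newton regions. We adapt the usual entropy argument (see \cite{BB}). For sections of convex bodies, compare \cite{Liakopoulos}.

\begin{lemma}\label{box}
If $\Gamma$ is a Newton region with $0\notin\Gamma$, there are $p_1,\dots,p_n>0$ such that $p^A\le V_A$ for all $A\subseteq[n]$ and $p^{[n]}=V_{[n]}$.
\end{lemma}

\begin{proof}
Let $X$ be a random vector with density $e^{-\rho}/V_{[n]}$, and let $X_A$ be its projection to $\R_+^A$. Write $H$ for differential entropy. It is finite here because all marginals are log-concave. Integration by parts gives $\E[X_i\,\partial_i\rho(X)]=1$. By \eqref{gauge}, $\E\rho(X_A)\le|A|$ and $\E\rho(X)=n$.

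Define $\log p_i=H(X_i\mid X_1,\dots,X_{i-1})-1$. Since conditioning reduces entropy, the chain rule gives the first inequality in
\[
\log p^A\le H(X_A)-|A|\le\log V_A+\E\rho(X_A)-|A|\le\log V_A.
\]
The second is Gibbs' inequality for the density $e^{-\rho}/V_A$ on $\R_+^A$. For $A=[n]$ all three are equalities.
\end{proof}

We combine the two results in a form that is linear in the volumes. This is what lets us treat singular rings.

\begin{proposition}\label{linearized}
Let $0<a_1\le\dots\le a_n$. There are $\lambda_0,\dots,\lambda_{n-1}\ge0$ with sum $1$ such that every Newton region $\Gamma\subseteq\R_+^n$ satisfies
\[
T_n(a)\,\frac{V_{[n]}}{a^{[n]}}\ \le\ \nu_n(\Gamma)\sum_{j=0}^{n-1}\lambda_j\frac{V_{[j]}}{a^{[j]}}.
\]
\end{proposition}

\begin{proof}
Put $\theta_0=0$ and $\theta_i=T_n(a)^{-1}\sum_{A\ni i,n}\gamma_Aa^A$. The polynomial $T_n$ is symmetric in its first $n-1$ variables and $a$ is nondecreasing, so $\theta_0\le\theta_1\le\dots\le\theta_n=1$. Let $\lambda_j=\theta_{j+1}-\theta_j$.

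If $0\in\Gamma$ there is nothing to prove. Otherwise take $p$ from Lemma~\ref{box}. By Corollary~\ref{faces} and the weighted AM--GM inequality,
\[
\nu_n(\Gamma)\ge T_n(p)\ge T_n(a)\prod_{i=1}^n\Bigl(\frac{p_i}{a_i}\Bigr)^{\theta_i}
=T_n(a)\,\frac{p^{[n]}}{a^{[n]}}\prod_{j=0}^{n-1}\Bigl(\frac{p^{[j]}}{a^{[j]}}\Bigr)^{-\lambda_j}.
\]
Finally $p^{[n]}=V_{[n]}$, and $\prod_j(p^{[j]}/a^{[j]})^{\lambda_j}\le\sum_j\lambda_jV_{[j]}/a^{[j]}$.
\end{proof}

\section{A general inequality}\label{sec:general}

We now attach Newton regions to $I$. There is one for each branch of the generic curve section of each top-dimensional component of $R$.

\begin{proposition}\label{regions}
Let $I$ be $\m$-primary and $1\le n\le d$. There are finitely many Newton regions $\Gamma_\alpha\subseteq\R_+^n$ and weights $w_\alpha>0$ with sum $1$ such that, for $0\le j\le n$:
\begin{enumerate}
\item $\nu_j(\Gamma_\alpha)\le\ell(R_j/\overline{IR_j})$ for every $\alpha$;
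\item $\sum_\alpha w_\alpha V_{[j]}(\Gamma_\alpha)\le\eh_j(I)/\eh(R)$, with equality when $j=n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both claims are trivial for $j=0$. By the associativity formula, $\eh_j(I)=\sum\ell(R_{\mathfrak p})\eh_j(I\cdot R/\mathfrak p)$, summed over the primes $\mathfrak p$ of dimension $d$. Passing to $R/\mathfrak p$ does not increase the lengths in (1). So we can collect the regions for all the rings $R/\mathfrak p$ and multiply their weights by $\ell(R_{\mathfrak p})\eh(R/\mathfrak p)/\eh(R)$. Hence we may assume that $R$ is a complete domain.

\emph{The curve.} Let $D=R_1$. A nonmaximal prime of $D$ omits some $y_i$, and $R[z][1/y_i]/(x_2,\dots,x_d)$ is a polynomial ring over $R[1/y_i]$. So $D$ is reduced away from $\m$; compare \cite[Section~3]{MSuniform}. Thus its nilradical has finite length. Since $D$ is excellent, the normalization $\widetilde D$ of $D_{\mathrm{red}}$ is finite.

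Let $v$ run through the discrete valuations at the maximal ideals of $\widetilde D$, with residue degrees $r_v$, and let $\mathfrak c$ be the conductor. For an ideal $K\subseteq D$ of finite colength we have $\mathfrak cK\widetilde D\subseteq KD_{\mathrm{red}}\subseteq K\widetilde D$. Therefore
\begin{equation}\label{curve}
\ell(D/K)=\sum_vr_v\,v(K)+O(1),
\end{equation}
uniformly in $K$. Taking powers of $\m$ shows that the weights $w_v=r_vv(\m)/\eh(R)$ have sum $1$.

\emph{Slices.} For an ideal $K\subseteq R_j$ of finite colength and $u=(u_2,\dots,u_j)\in\N^{j-1}$, define an ideal $K\langle u\rangle\subseteq D$ recursively. It is $K$ if $j=1$, and otherwise
\[
K\langle u\rangle=\bigl((K:x_j^{u_j})R_{j-1}\bigr)\langle u_2,\dots,u_{j-1}\rangle.
\]
This ideal increases with $K$ and with $u$, and
\[
K\langle u\rangle\,K'\langle u'\rangle\subseteq(KK')\langle u+u'\rangle,\qquad K\langle u,0\rangle=(KR_{j-1})\langle u\rangle.
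\]
In particular, $K\langle u\rangle=D$ if $\m^{|u|}\subseteq K$. Repeated use of $\ell(R_j/K)=\ell(R_{j-1}/KR_{j-1})+\ell(R_j/(K:x_j))$ gives
\begin{equation}\label{slices}
\ell(R_j/K)=\sum_{u\in\N^{j-1}}\ell(D/K\langle u\rangle).
\end{equation}

\emph{The regions.} For $N\ge1$ and $u\in\N^{n-1}$, put
\[
\phi_{v,N}(u)=\frac{v\bigl((I^NR_n)\langle u\rangle\bigr)}{v(\m)}.
\]
The points $(s,u)\in\N^n$ with $s\ge v(\m)\phi_{v,N}(u)$ are the exponents of a monomial ideal $\mathfrak b_{v,N}$ of finite colength in a polynomial ring $P$. These ideals satisfy $\mathfrak b_{v,M}\mathfrak b_{v,N}\subseteq\mathfrak b_{v,M+N}$. Let $\Gamma_{v,N}$ be the Newton polyhedron of $\mathfrak b_{v,N}$, with its first coordinate divided by $v(\m)$ and then all coordinates divided by $N$. Then $\Gamma_{v,M}\subseteq\Gamma_{v,N}$ when $M$ divides $N$. The closure $\Gamma_v$ of $\bigcup_N\Gamma_{v,N}$ is a Newton region.

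\emph{Proof of (1).} Let $K=\overline{IR_j}$, and choose $k$ with $K^{N+k}\subseteq I^NR_j$ for all $N$. Fix $u\in\N^{j-1}$ and put $s=\ell(D/K\langle u\rangle)$. Then $\m^s\subseteq K\langle u\rangle$, so
\[
\m^{(N+k)s}\subseteq(I^NR_j)\langle(N+k)u\rangle.
\]
Hence $\frac{N+k}{N}(s,u,0)\in\Gamma_{v,N}$, and in the limit $(s,u,0)\in\Gamma_v$. So at most $s$ points of $\N^j\setminus\Gamma_v$ lie over $u$, and (1) follows from \eqref{slices}.

\emph{Proof of (2).} Only $O(N^{j-1})$ of the ideals $(I^NR_j)\langle u\rangle$ are proper. So \eqref{curve} and \eqref{slices} give
\begin{equation}\label{limit}
\frac{\eh_j(I)}{\eh(R)}=\lim_{N\to\infty}\sum_vw_v\,\frac{j!}{N^j}\sum_{u\in\N^{j-1}}\phi_{v,N}(u,0).
\end{equation}
The set $\R_+^j\setminus N\Gamma_v$ is covered by the boxes $[0,\phi_{v,N}(u,0))\times(u+[0,1)^{j-1})$. This proves the inequality in (2).

For $j=n$, take $N=Mq$ in \eqref{limit}. We have
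\[
v(\m)\sum_u\phi_{v,Mq}(u)=\ell(P/\mathfrak b_{v,Mq})\le\ell(P/\mathfrak b_{v,M}^q).
\]
The multiplicity of a monomial ideal is $n!$ times the covolume of its Newton polyhedron. Letting $q\to\infty$ therefore gives $\eh_n(I)/\eh(R)\le\sum_vw_vV_{[n]}(\Gamma_{v,M})$. As $M$ runs through the factorials, $V_{[n]}(\Gamma_{v,M})$ decreases to $V_{[n]}(\Gamma_v)$. This proves equality.
\end{proof}

\begin{theorem}\label{general}
Let $I$ be $\m$-primary and $a_j=\eh_j(I)/\eh_{j-1}(I)$. For $1\le n\le d$,
\[
\ell(R_n/\overline{IR_n})\ \ge\ T_n(a)\ \ge\ \frac{a_n}{n}\prod_{j=1}^{n-1}\Bigl(1+\frac{a_j}{j}\Bigr).
\]
If $I$ is $\m$-full, then
\[
\mu(I)-c\ \ge\ \sum_{n=0}^{d-1}T_n(a)\ \ge\ \prod_{j=1}^{d-1}\Bigl(1+\frac{a_j}{j}\Bigr).
\]
\end{theorem}

\begin{proof}
By \eqref{ratios}, Proposition~\ref{linearized} applies to $a_1,\dots,a_n$ and to each region $\Gamma_\alpha$ of Proposition~\ref{regions}. Replace $\nu_n(\Gamma_\alpha)$ by its upper bound $\ell(R_n/\overline{IR_n})$, and average with the weights $w_\alpha$. Since $a^{[j]}=\eh_j(I)/\eh(R)$, the left side becomes $T_n(a)$, and the sum on the right becomes at most $1$. This is the first inequality.

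If $a\le a'$ and $i<i'$, then $(a+i)(a'+i')\le(a+i')(a'+i)$. So the smallest product in \eqref{T} belongs to the identity permutation, which gives the second inequality.

The last assertion follows from Lemma~\ref{generators}, because these lower bounds telescope.
\end{proof}

This proves Theorem~\ref{product}. We record two consequences.

\begin{corollary}\label{linear}
If $I$ is $\m$-full and $\m$-primary, then
\[
(d-1)!\,\eh(R)\,(\mu(I)-c)\ge\sum_{j=0}^{d-1}\stir{d}{j+1}\eh_j(I)
\]
and
\[
\eh_{d-1}(I)\le\eh(R)\Bigl(\frac{\mu(I)-c}{d}\Bigr)^d.
\]
\end{corollary}

\begin{proof}
For the first inequality, expand $\prod_{j<d}(a_j+j)$ and use $a^A\ge a^{[j]}=\eh_j(I)/\eh(R)$ for $|A|=j$. For the second, use $(a_j+j)/(1+j)\ge a_j^{1/(j+1)}\ge a_j^{1/d}$.
\end{proof}

For regular $R$ the first inequality is \cite[Conjecture~7.1]{HSV}. It implies \eqref{DS}, since $\eh_j(I)\ge\eh(R)$ and the coefficients add up to $d!$. The second is useful when $I$ has few generators. Its factor $((\mu(I)-c)/d)^d$ is at most $\exp(\mu(I)-c-d)$, with no factorial in the dimension.

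\section{The optimal bound}\label{sec:optimal}

In this section $n=d-1$, and $\Gamma\subseteq\R_+^n$ is the Newton polyhedron of a proper monomial ideal of finite colength. Put $\nu(\Gamma)=\sum_{j=0}^n\nu_j(\Gamma)$ and $q=(1,\dots,1,2)$, and define $t>0$ by $V_{[n]}=2t^n$. Let $f$ be the function of Corollary~\ref{faces} for $j=n$, and let
\[
\Delta=\sum_{u\in\N^{n-1}}\bigl(\lceil f(u)\rceil-f(u)\bigr).
\]
Corollary~\ref{faces} and \eqref{T} give
\begin{equation}\label{expansion}
\nu(\Gamma)\ge\sum_{A\subseteq[n]}\gamma_AV_A+\Delta,\qquad Q(t)=\sum_{A\subseteq[n]}\gamma_A(tq)^A.
\end{equation}
The top coefficients are $\gamma_{[n]}=1/n!$ and $\gamma_{[n]\setminus\{i\}}=q_i/(2(n-1)!)$. The last coordinate thus counts twice, and this explains the shape of the extremal ideals.

Let $\xi=(\kappa/n)q$ be the point where the ray through $q$ meets the boundary of $\Gamma$. Choose a supporting hyperplane at $\xi$ and write it as
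\begin{equation}\label{hyperplane}
\sum_{i=1}^n\frac{y_iu_i}{\kappa q_i}=1,\qquad y_i>0,\qquad\sum_{i=1}^n y_i=n.
\end{equation}
The simplex below it lies outside $\Gamma$, so
\begin{equation}\label{simplex}
V_A\ge(\kappa q)^A/y^A\quad\text{for all }A.
\end{equation}
In particular $1\ge y^{[n]}\ge(\kappa/t)^n$. So we can write $\kappa=(1-\delta)t$ with $0\le\delta<1$.

Integration in the $i$-th coordinate gives $V_{[n]\setminus\{i\}}=\int\partial_i\rho\,e^{-\rho}$. By \eqref{gauge}, $q\cdot\nabla\rho\ge\rho(q)=n/\kappa$. Hence
\begin{equation}\label{second}
\sum_{|A|=n-1}\gamma_AV_A\ \ge\ \frac{nV_{[n]}}{2(n-1)!\,\kappa}=\frac{n^2t^{n-1}}{n!\,(1-\delta)}.
\end{equation}

\begin{proposition}\label{twoterms}
We have $n!\,(\nu(\Gamma)-n-1)\ge2t^n+n^2t^{n-1}-1-\binom{n+1}2$.
\end{proposition}

\begin{proof}
The sum of all the $\gamma_A$ is $\sum_{j\le n}T_j(1,\dots,1)=n+1$. Those with $|A|\ge n-1$ add up to $\bigl(1+\binom{n+1}2\bigr)/n!$. Now use \eqref{expansion}, \eqref{second}, and the bound $V_A\ge1$ for $|A|\le n-2$, which holds because $\Gamma\subseteq\{|u|\ge1\}$.
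\end{proof}

For the lower-order terms we need the rounding error $\Delta$. It forces a nearly extremal polyhedron to be exactly extremal.

\begin{proposition}\label{rigidity}
For each $n\ge2$ there is $t_0$ such that $\nu(\Gamma)\ge Q(t)$ whenever $t\ge t_0$. Equality is possible only for $\Gamma=\{u\in\R^n_+\mid 2u_1+\dots+2u_{n-1}+u_n\ge2t\}$.
\end{proposition}

\begin{proof}
Suppose that $\nu(\Gamma)\le Q(t)$ and that $t$ is large. All implied constants below depend only on $n$. We will show that $\Gamma$ is the stated region and that $\nu(\Gamma)=Q(t)$.

\emph{Step 1: the hyperplane is nearly the expected one.} From \eqref{expansion}, \eqref{simplex} and \eqref{second} we get
\begin{equation}\label{deficit}
\frac{n^2}{n!}\,t^{n-1}\delta+\Delta\ \le\ \sum_{|A|\le n-2}\gamma_A(tq)^A\Bigl(1-\frac{(1-\delta)^{|A|}}{y^A}\Bigr).
\end{equation}
The right side is at most $O(t^{n-2})$, so $\delta=O(1/t)$. Next,
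\[
\sum_i(y_i-1-\log y_i)=-\log y^{[n]}\le-n\log(1-\delta)=O(\delta),
\]
so $y_i=1+O(\sqrt\delta)$. The right side of \eqref{deficit} is therefore $O(t^{n-2}\sqrt\delta)$, and we conclude that
\[
\delta=O(t^{-2}),\qquad y_i=1+O(1/t),\qquad\Delta=O(t^{n-3}).
\]

\emph{Step 2: the boundary stays close to the hyperplane.} From now on $u$ denotes a point of $\R_+^{n-1}$. The hyperplane \eqref{hyperplane} is the graph of the affine function
\[
g(u)=\frac{2}{y_n}\Bigl(\kappa-\sum_{i<n}y_iu_i\Bigr).
\]
We have $f\ge\max(g,0)$ and
\[
n!\int\bigl(f-\max(g,0)\bigr)=2t^n-\frac{2\kappa^n}{y^{[n]}}\le2t^n-2\kappa^n=O(t^{n-2}).
\]
Let $\xi'=(\kappa/n,\dots,\kappa/n)\in\R_+^{n-1}$, and let $B$ be the cube with center $\xi'$ and half-side $t/(4n^2)$. The concentric cube of twice the size lies in the orthant, and $g>0$ on it. A convex function is at most its average over a cube centered at the given point. Applying this to $f-g$ gives
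\begin{equation}\label{close}
0\le f-g=O(1/t)\quad\text{on }B.
\end{equation}

\emph{Step 3: an integral hyperplane.} The affine function $h(u)=g(u)+2|u|$ has gradient $O(1/t)$. By \eqref{close} and the bound on $\Delta$,
\[
\sum_{u\in B\cap\N^{n-1}}\dist(h(u),\Z)=O(t^{n-2}).
\]
Let $M=\lfloor\eta t\rfloor$, where $\eta=\eta(n)>0$ is so small that $M\le t/(4n^2)$ and $M|\partial_ih|\le1/2$ for all $i$. If $u$ and $u'$ are lattice points of $B$ that differ by $M$ times the $i$-th unit vector, then
\[
M|\partial_ih|\le\dist(h(u),\Z)+\dist(h(u'),\Z).
\]
The number of such pairs has order $t^{n-1}$. Averaging over them gives $\partial_ih=O(t^{-2})$. Moreover, $h$ is within $O(1/t)$ of an integer $s$ at some point of $B$. Hence
\[
h(u)=s+O(1/t)\quad\text{for }|u|\le2t,\qquad\text{and}\qquad s=2t+O(1).
\]
A lattice point $(u,u_n)$ of $\Gamma$ satisfies $2|u|+u_n\ge h(u)$. If $|u|\le2t$, integrality gives $2|u|+u_n\ge s$. If $|u|>2t$, this inequality is trivial. Since $\Gamma$ is the convex hull of its lattice points, the convex function $\psi(u)=f(u)+2|u|-s$ is nonnegative.

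\emph{Step 4: the two hyperplanes coincide.} On $B$ we have $\psi=(f-g)+(h-s)=O(1/t)$. So each lattice point of $B$ with $\psi>0$ contributes $1-\psi\ge1/2$ to $\Delta$. Thus $\psi$ vanishes at all but $O(t^{n-3})$ lattice points of $B$.

The zero set of $\psi$ is convex. If $\xi'$ were not in its interior, the zero set would lie in a closed half-space with $\xi'$ on its boundary. It would then miss a number of lattice points of $B$ of order $t^{n-1}$, which is impossible. Therefore $f(u)=s-2|u|$ near $\xi'$. As $f-g$ attains its minimum at $\xi'$, the gradient of $g$ is $(-2,\dots,-2)$. This means that $y_i=1$ for all $i$.

The right side of \eqref{deficit} is now $O(t^{n-2}\delta)$, which forces $\delta=0$. So the simplex below \eqref{hyperplane} has the same volume as $\R_+^n\setminus\Gamma$, and $\Gamma$ is the stated region. Then $V_A=(tq)^A$ for all $A$, and \eqref{expansion} gives $\nu(\Gamma)\ge Q(t)$.
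\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
Apply Proposition~\ref{regions} with $n=d-1$. Some region $\Gamma_\alpha$ has $V_{[n]}(\Gamma_\alpha)\ge\eh_{d-1}(I)/\eh(R)=2\tau^n$. Let $\Gamma$ be the convex hull of its lattice points. It is the Newton polyhedron of a proper monomial ideal of finite colength, and it has the same lattice points as $\Gamma_\alpha$. Also $V_{[n]}(\Gamma)=2t_1^n$ for some $t_1\ge\tau$. By Lemma~\ref{generators} and Proposition~\ref{regions}(1), $\mu(I)-c\ge\nu(\Gamma)$. Part (1) now follows from Proposition~\ref{twoterms}.

For $n\le2$, part (1) says exactly that $\mu(I)-c\ge Q(\tau)$. So $\mu(I)-c\le Q(t)$ implies $\tau\le t$. For $n\ge3$, take $t_0$ from Proposition~\ref{rigidity}, and suppose that $t\ge t_0$ and $\mu(I)-c\le Q(t)$. If $\tau>t$, then
\[
\mu(I)-c\ge\nu(\Gamma)\ge Q(t_1)>Q(t),
\]
a contradiction. So $\tau\le t$ in all cases, which is the bound for $\eh_{d-1}(I)$. The bound for $\eh(I)$ follows from $a_d\le\loewy(I)$.
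\end{proof}

\section{Sharpness}\label{sec:examples}

As before, $n=d-1$.

\begin{example}\label{diagonal}
Let $F$ be a field, let $k,r\ge1$ and $L\ge rk$ be integers, and let
\[
J=\overline{(x_1^k,\dots,x_{n-1}^k,x_n^{rk},x_d^L)}\subseteq F[[x_1,\dots,x_d]].
\]
Its ratios are $(a_1,\dots,a_d)=(k,\dots,k,rk,L)$, and $\loewy(J)=L$.

For $u\in\N^n$ put $\sigma(u)=r(u_1+\dots+u_{n-1})+u_n$. Then $x^ux_d^s\in J$ if and only if $s\ge L(1-\sigma(u)/rk)$. Since $L\ge rk$, each $u$ with $\sigma(u)\le rk$ gives exactly one minimal generator. If $\sigma(u)>rk$, then a proper divisor of $x^u$ lies in $J$. Counting the former $u$ gives
\[
\mu(J)=\binom{k+n-1}{n-1}+r\binom{k+n-1}{n}=\Bigl(1+\frac{rk}{n}\Bigr)\prod_{j=1}^{n-1}\Bigl(1+\frac kj\Bigr).
\]
So equality holds in Theorem~\ref{product}. For $r=2$ we have $\mu(J)=Q(k)$, $\eh_{d-1}(J)=2k^n$ and $\eh(J)=2k^nL$. So both bounds in Theorem~\ref{optimal}(2) are attained with $t=k$.

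Now let $(C,\mathfrak n)$ be an Artinian local $F$-algebra with residue field $F$. Put $R=C[[x_1,\dots,x_d]]$ and $I=\mathfrak nR+JR$. Then $I$ is integrally closed, $\eh(R)=\ell(C)$ and $c=\mu(\mathfrak n)$. Moreover
\[
\mu(I)=\mu(J)+c,\qquad\loewy(I)=L,\qquad\eh_j(I)=\eh(R)\eh_j(J).
\]
So the same equalities hold in rings of every multiplicity.
\end{example}

\begin{remark}\label{powers}
One might expect the powers of $\m$ in a regular ring to be extremal, as they are for the inequalities proposed in \cite{HSV}. This fails for every $d\ge3$. With $E=\eh_{d-1}$, the powers of $\m$ satisfy
\[
n!\,\mu=E+\tfrac{n(n+1)}2E^{1-1/n}+O(E^{1-2/n}),
\]
whereas the ideals of Example~\ref{diagonal} with $r=2$ satisfy
\[
n!\,\mu=E+2^{1/n}\,\tfrac{n^2}{2}E^{1-1/n}+O(E^{1-2/n}).
\]
The second coefficient is smaller, because $2^{1/n}<1+1/n$ for $n\ge2$. For comparison, the bound proposed in \cite[Question~1.1]{HSV}, applied to $\ell(R/(I,x))$, has second coefficient only $n(n-1)/2$.
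\end{remark}

\begin{example}\label{threshold}
The threshold in Theorem~\ref{optimal}(2) is necessary. Suppose $d\ge12(k+1)$, and take $r=3$ in Example~\ref{diagonal}. Then $\tau=(3/2)^{1/n}k$, so $\tau-k\ge(k/n)\log(3/2)$. Also $\sum_{i=1}^{n-1}1/(k+i)\ge\log\frac{k+n}{k+1}\geq\log12$. Since $\log(3/2)\log12>1$,
\[
\frac{Q(\tau)}{Q(k)}\ge\prod_{i=1}^{n-1}\Bigl(1+\frac{\tau-k}{k+i}\Bigr)>1+\frac kn>\frac{n+3k}{n+2k}=\frac{\mu(J)}{Q(k)}.
\]
So $\mu(J)=Q(t)$ for some $t$ with $k<t<\tau$, and both conclusions of Theorem~\ref{optimal}(2) fail for this $t$. Hence $t_0>k$ whenever $d\ge12(k+1)$.
\end{example}

\end{document}
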